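# A short proof of Park's annulus modification theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park showed that certain surgeries on the boundary of an annulus disjoint from a slice disk turn a slice knot into an exotically slice knot, and into a slice knot if the annulus is standard. We give short proofs of both theorems, using no diagrams and no group presentations. The proofs also remove his hypothesis on the fundamental group and allow the surgery curves to be knotted.

## 1. Statements and background

Manifolds and embeddings are smooth, and surfaces in 4-manifolds are properly embedded. A knot in $S^3$ is *slice* if it bounds a disk in $B^4$. It is *exotically slice* if it bounds a disk in a smooth 4-manifold homeomorphic to $B^4$.

Let $F\subset S^3$ be an oriented annulus, possibly knotted, with $\partial F=\eta_1\cup-\eta_2$. Put $L=\eta_1\cup\eta_2$ and $l=\operatorname{lk}(\eta_1,\eta_2)$. Let $\mu_i$ and $\lambda_i$ be the meridian and preferred longitude of $\eta_i$. The push-off of $\eta_i$ along $F$ is parallel to the other component, so it is $c_i=\lambda_i+l\mu_i$.

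For $n\in\mathbb Z$, let $Y_n$ be the result of $\frac{nl+1}{n}$ surgery on $\eta_1$ and $\frac{nl-1}{n}$ surgery on $\eta_2$. The two surgery slopes are therefore
$$
s_1=\mu_1+nc_1,\qquad s_2=-\mu_2+nc_2. \tag{1}
$$
A knot $K\subset S^3\setminus L$ becomes a knot $K_n\subset Y_n$.

**Theorem A.** *Suppose that $K$ bounds a disk $D\subset B^4$, and that $\eta_1\cup-\eta_2$ bounds an oriented annulus $A\subset B^4$ disjoint from $D$. Then, for every $n$, we have $Y_n\cong S^3$ and $K_n$ is exotically slice.*

**Theorem B.** *If, in addition, $A$ is isotopic through proper embeddings to the push-in of an annulus in $S^3$, then $K_n$ is slice for every $n$.*

### Previous results

Park's main theorem [P, Theorem 2.1] is Theorem A under two further hypotheses. Together with $A\cap D=\emptyset$, they make up his condition "$l$-nice":

1. $F$ is unknotted, so that $L$ is the $(2,2l)$ torus link $L_l$.
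2. $c_1^n\mu_1$ and $\mu_1$ have the same normal closure in $\pi_1(B^4\setminus A)$.

His "$l$-standard" theorem [P, Theorem 3.1] is Theorem B for the unknotted annulus. His construction, Dehn surgery times an interval along $A$, adapts one of Cochran and Davis [CD], and we use it too.

I know of no other proof of Park's theorems in their full generality. For knots with an annulus presentation there are other approaches, through zero-surgeries [O, AJOT], handle calculus [AT] and torus surgery [N].

### What is new

Park proves his main theorem by a Mayer–Vietoris calculation, a manipulation of group presentations that needs hypothesis 2, and a sequence of Rolfsen twists. For the standard case he treats $l=0$ first. He then introduces a second operation, disk modification, and compares the two orders in which the operations can be performed.

Two observations replace these steps.

- **The boundary controls the interior** (Lemma 2). The fundamental group of the modified ball is normally generated by a loop in its boundary, and its Euler characteristic is 1. So it is a homotopy ball as soon as its boundary is $S^3$. In particular, hypothesis 2 always holds.
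- **One formula does all the geometry** (Lemma 1). It identifies $Y_n$ with $S^3$. In the standard case it also gives the new slice disk explicitly, so no 4-manifold has to be built or recognized.

No result of [P] is used. Beyond textbook topology we need only the following two theorems, in the last step of Lemma 2. As in Park's proof, that step passes from a homotopy ball to a topological ball.

- **Freedman** [F, Theorem 1.6]. A closed 4-manifold homotopy equivalent to $S^4$ is homeomorphic to $S^4$.
- **Brown** [B]. A bicollared 3-sphere in $S^4$ bounds a topological 4-ball on each side.

The ingredients have precedents. In dimension three, Lemma 1 is the familiar annulus twist ([O]; see [N, Lemma 2.3]). Extending a twist over a hypersurface with a circle action is an idea of Gluck [Gl]. Killing a normally generating meridian is the usual way to see that Gluck twists and zero-surgery constructions are simply connected (see [MP, Lemma 3.3]).

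## 2. The twist, and the proof of Theorem B

Let $A_0\subset B^4$ be the push-in of $F$.

**Lemma 1.** *There is a diffeomorphism $h$ of $B^4\setminus A_0$ such that $(Y_n,K_n)\cong(S^3,h^{-1}(K))$.*

*Proof.* Choose coordinates $(z,x,y,t)\in S^1\times\mathbb R^2\times[0,\infty)$ on an open neighbourhood of $F$ in $B^4$, in which $S^3$ is $\{t=0\}$, $F=\{|x|\le1,\ y=t=0\}$, and both $\eta_i$ are oriented by $z$. Put
$$
w=(x^2+y^2+t^2-1)+iy .
$$
Then $0$ is a regular value of $w$, and we may take $A_0=\{w=0\}$. The map $w/|w|$ has opposite degrees $\pm1$ on $\mu_1$ and $\mu_2$. Reversing the coordinate $y$ if necessary, we may assume that it has degree $1$ on $\mu_1$ and on $-\mu_2$.

Let $g\colon S^1\to S^1$ be a smooth map of degree one that is identically $1$ near $1$. Define
$$
h(z,x,y,t)=\bigl(g(w/|w|)^n\,z,\ x,\ y,\ t\bigr). \tag{2}
$$
Since $w$ does not depend on $z$, replacing $n$ by $-n$ gives the inverse of $h$. Since $w/|w|\to1$ as $(x,y,t)\to\infty$, the map $h$ extends by the identity to a diffeomorphism of $B^4\setminus A_0$.

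For small $\varepsilon$, the set $\{t=0,\ |w|<\varepsilon\}$ is a tubular neighbourhood of $L$ that misses $K$. The map $h$ preserves its complement in $S^3$. The $z$-circles on the two boundary tori are $c_1$ and $c_2$, so $h$ sends $\mu_1$ to $s_1$ and $-\mu_2$ to $s_2$. Hence this diffeomorphism of the link exterior extends over the filling solid tori to a diffeomorphism $S^3\to Y_n$. The extension takes $h^{-1}(K)$ to $K_n$. ∎

**Proof of Theorem B.** Extend the given isotopy of $A$ to an ambient isotopy of $B^4$, and carry $D$, $K$ and $L$ along. This does not change the pair $(Y_n,K_n)$. Taking $F$ to be the annulus that is pushed in, we may therefore assume that $A=A_0$. Then $D\subset B^4\setminus A_0$, and by Lemma 1 the disk $h^{-1}(D)$ is a slice disk for $K_n$. ∎

## 3. Proof of Theorem A

Let $A\subset B^4$ be any annulus. Write a thin tubular neighbourhood of $A$ as $V\times I$, where $V$ is a solid torus with meridian $\mu$, $I=[0,1]$, and $V\times\partial I$ is the part lying in $S^3$. Let $E$ be the closure of its complement, and let $P=\partial V\times I\subset\partial E$. For a diffeomorphism $\rho$ of $\partial V$, put
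$$
W_\rho=E\cup_{\rho\times\mathrm{id}}(V\times I),
$$
where $\rho\times\mathrm{id}\colon\partial V\times I\to P$ is the attaching map. Thus $W_{\mathrm{id}}=B^4$.

**Lemma 2.** *If $\partial W_\rho\cong S^3$, then $W_\rho$ is homeomorphic to $B^4$.*

*Proof.* The map $\pi_1(\partial V)\to\pi_1(V)$ is onto, with kernel generated by $\mu$. So van Kampen's theorem gives
$$
\pi_1(W_\rho)=\pi_1(E)/\langle\!\langle\rho(\mu)\rangle\!\rangle. \tag{3}
$$
The case $\rho=\mathrm{id}$ shows that $\mu$ normally generates $\pi_1(E)$. It therefore normally generates the quotient $\pi_1(W_\rho)$. But the loop $\mu\times\{0\}$ lies in $\partial W_\rho\cong S^3$, where it is null-homotopic. Hence $\pi_1(W_\rho)=1$.

Since $\chi(V)=\chi(\partial V)=0$, we have $\chi(W_\rho)=\chi(E)=\chi(B^4)=1$. So the closed manifold $\Sigma=W_\rho\cup_{S^3}B^4$ is simply connected, with $\chi(\Sigma)=2$. By Poincaré duality, $H_3(\Sigma)=0$ and $H_2(\Sigma)$ is free of rank $\chi(\Sigma)-2=0$. Thus $\Sigma$ is a homotopy 4-sphere. It is homeomorphic to $S^4$ by Freedman's theorem, so $W_\rho$ is homeomorphic to $B^4$ by Brown's. ∎

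**Proof of Theorem A.** Take $V\times I$ disjoint from $D$, with $\eta_1$ in $V\times\{0\}$. We claim that, in $H_1(P)$,
$$
\mu_1=-\mu_2\qquad\text{and}\qquad c_1=c_2. \tag{4}
$$
The first equation holds because $\partial A=\eta_1\cup-\eta_2$. For the second, $c_1$ and $c_2$ are homologous in $V\times I$, so $c_1-c_2=k\mu_1$ for some $k$. They also cobound a subannulus of $F$ that misses $A$, so they have the same linking number with $A$. Since $\mu_1$ links $A$ once, $k=0$.

By (1) and (4), the slopes $s_1$ and $s_2$ are the same primitive class in $H_1(P)=H_1(\partial V)$. Choose any $\rho$ taking $\mu$ to this class. Then $\partial W_\rho=Y_n$, which is $S^3$ by Lemma 1. By Lemma 2, $W_\rho$ is homeomorphic to $B^4$. The knot $K_n$ bounds the disk $D\subset E\subset W_\rho$. ∎

This completes the proofs of both of Park's theorems. Equation (3) also shows why hypothesis 2 is automatic: both normal closures are the whole group.

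## 4. A supplement: two more cases that do not need Freedman's theorem

This section is not needed for Theorems A and B. It shows that for the simplest links the conclusion of Theorem B can hold however $A$ is knotted.

**Proposition C.** *Under the hypotheses of Theorem A, $K_n$ is slice if*

*(a) $L$ is a Hopf link, or*

*(b) $L$ is the unlink and $n$ is even.*

Part (a) is a form of Gompf's fishtail trick [Go]. Part (b) uses the sphere considered in [CD, §4], together with the fact that the Gluck twist has order two [Gl].

*Proof.* Round the corners of $E$. Write $\mu=\mu_1$ and $c=c_1$, and let $X$ be the exterior of $L$, so that $\partial E=P\cup X$.

It suffices to find a diffeomorphism $f$ of $\partial E$, isotopic to the identity, such that $f|_P=\rho\times\mathrm{id}$ with $\rho(\mu)=\mu+nc$. Indeed, such an $f$ extends over $E$ using a collar. Together with the identity of $V\times I$, the extension gives a diffeomorphism $B^4=W_{\mathrm{id}}\cong W_\rho$. We saw above that $K_n$ bounds a disk in $W_\rho$.

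(a) Here $l=\pm1$ and $X\cong T^2\times I$. So $\partial E$ is a torus bundle
$$
\partial E=(\partial V\times\mathbb R)\big/\bigl((p,u+2)\sim(m(p),u)\bigr),
$$
with $P=\partial V\times[0,1]$ and $X=\partial V\times[1,2]$. In $H_1(X)$ we have $c_1=c_2=l(\mu_1+\mu_2)$, and hence $-\mu_2=\mu_1-lc_1$. Following curves across $P$ by (4), and then across $X$, gives
$$
m(c)=c,\qquad m(\mu)=\mu-lc.
$$
Let $k=-ln$, and let $f$ be translation of $u$ by $2k$. Then $f$ is isotopic to the identity, $f|_P=m^k\times\mathrm{id}$, and $m^k(\mu)=\mu+nc$.

(b) Here $c_1$ and $c_2$ bound disjoint disks in $X$. These disks and $c\times I\subset P$ form a 2-sphere $S\subset\partial E$. Identify $S$ with the round sphere so that the rotations $R_\theta$ about its axis act on $c\times I$ by rotating the factor $c$. Choose a product neighbourhood $S\times[0,1]$ that meets $P$ in $(c\times[0,1])\times I$. Here $c\times[0,1]\subset\partial V$ is a product neighbourhood of $c$, which $\mu$ crosses in the increasing direction.

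Let $\beta\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Set $f(p,v)=(R_{2\pi n\beta(v)}\,p,\ v)$ on $S\times[0,1]$, and extend $f$ by the identity. Then $f|_P=\rho\times\mathrm{id}$ with $\rho(\mu)=\mu+nc$. For even $n$, the loop $v\mapsto R_{2\pi n\beta(v)}$ is trivial in $\pi_1(SO(3))=\mathbb Z/2$. A null-homotopy of this loop gives an isotopy from $f$ to the identity. ∎

**Remark.** For the unlink and $n=1$, the manifolds $W_\rho\cup B^4$ include all Gluck twists of $S^4$; see the proof of [NS, Theorem 1.9]. So a proof of Lemma 2 without Freedman's theorem would also show, without it, that every Gluck twist is homeomorphic to $S^4$. I make no claim that $K_n$ is slice in the cases not covered by Theorem B and Proposition C.
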